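\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\power}{\mathcal{P}}
\newcommand{\cantor}{2^\omega}
\newcommand{\baire}{\omega^\omega}
\newcommand{\cat}{{}^\smallfrown}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Independence and Baire category in the Solovay model\footnote{2020 AMS subject classification 03E25, 03E15, 03E35.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zapletal axiomatized the Solovay model by means of an independence relation and derived its classical regularity properties from the axioms. I give a simpler proof of this result. Independence implies the Baire category theorem for the topology generated by the ordinal definable sets, and after that most of the conclusions are elementary topology.
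\end{abstract}

\section{Introduction}

In the Solovay model \cite{solovay}, every set of reals is Lebesgue measurable. Later work showed that the model also has the Ramsey property for all sets \cite{mathias}, has no MAD families \cite{tornquist}, has no uncountable well-orderable families of Borel sets of bounded rank, and satisfies a form of the Silver dichotomy \cite{stern}. The original proofs go back to the L\'evy collapse each time.

Zapletal \cite{z1} found five axioms from which all these results follow, and his framework is the basis of \cite{kz,z2}. The axioms are called definability, independence, inaccessibility, Baire, and Gandy--Harrington; each is stated below in the section bearing its name. The main results of \cite{z1} can be collected as follows.

\begin{theorem}
\label{main}
Assume ZF+DC and the definability and independence axioms.
\begin{enumerate}
\item Under the inaccessibility axiom, there is no MAD family, and for $\alpha<\omega_1$ no Polish space has an injective $\omega_1$-sequence of $\mathbf{\Pi}^0_\alpha$ subsets.
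\item Under the inaccessibility and Baire axioms, all subsets of $\cantor$ are Lebesgue measurable and all subsets of $[\omega]^{\aleph_0}$ are Ramsey.
\item Under the Gandy--Harrington axiom, the Silver and $G_0$ dichotomies hold for all equivalence relations and graphs on the reals, in the form of Theorems~\ref{silver} and~\ref{gzero}.
\end{enumerate}
Moreover, all five axioms are true in the Solovay model.
\end{theorem}

\noindent This paper gives a simpler proof of the whole theorem. The observation behind it is that (1) and (2) need just one consequence of independence: the topology generated by the sets ordinal definable from a fixed parameter is a Baire space. This replaces the separation and intersection properties and the calculus of independent tuples developed in \cite{z1}. Stern's theorem in (1) becomes one induction on Borel sets, in place of the construction and counting of uncountable Borel codes. Both parts of (2) come from applying the Baire property in a finer Polish topology. They need neither the internal forcing theorem of \cite{z1} nor the theorems of Solovay and Mathias on random and Mathias generic reals. Both parts of (3) come from a single fusion. The hypotheses become weaker too: transitivity of independence is never used in (1)--(3), and in (1) and (2) the Gandy--Harrington axiom can replace independence altogether. I do not revisit the side results of \cite{z1}, such as those on well-ordered unions and linear orders.

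Several ingredients are borrowed. The ordinal definable topology was used in the Solovay model by Kanovei \cite{kanovei1,kanovei2}, who noted its Choquet property. Proposition~\ref{extension} and the ultrafilter in Theorem~\ref{mad} come from \cite{z1}, and Proposition~\ref{generic} includes a variant of a covering result there. Other proofs that MAD families do not exist appear in \cite{hlz,ht}; the one in \cite{hlz} starts from the Ramsey property, which is not available in (1). Theorem~\ref{borel} uses Vaught's category transforms \cite{vaught}, in the spirit of Louveau's separation theorem \cite{louveau2}; the induction in \cite{z1} performs a similar computation with independent codes. The topology in Theorem~\ref{ramsey} and its dichotomy for open sets adapt Louveau's ultrafilter topology \cite{louveau1}. The fusion abstracts the proof of the $G_0$ dichotomy in \cite{z1}; compare \cite{kst,miller}. The verification of the axioms is standard, and I claim only some economy there.

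Section~\ref{defsection} introduces the topology, and Section~\ref{indsection} proves the category theorem for it. Sections~\ref{inasection}, \ref{bairesection} and~\ref{ghsection} prove (1), (2) and (3) respectively. Section~\ref{modelsection}, the only one with any forcing, checks the axioms in the model. Notation and textbook facts are those of \cite{jech,kechris}.

\section{The definability axiom}
\label{defsection}

The base theory is ZF+DC. The letter $x$ always stands for a set of ordinals, and $\OD_x$ is the class of sets definable from $x$ and ordinals. This class has a well-ordering definable from $x$, to which the word ``first'' refers. Reals and finite tuples of sets of ordinals are treated as sets of ordinals through a fixed definable coding.

\begin{definition}
The \emph{definability axiom} says that every set belongs to $\OD_x$ for some $x$.
\end{definition}

\noindent This axiom is assumed until Section~\ref{modelsection}. If $a\in\OD_y$ and $y\subseteq\theta$, then $a=F(y)$ for an ordinal definable function $F$ with domain $\power(\theta)$: replace $y$ by a variable in the definition of $a$, with value $\emptyset$ where the definition fails.

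\begin{definition}
The \emph{$x$-topology} on a set $Y\in\OD_x$ has the $\OD_x$ subsets of $Y$ as a basis. The \emph{category principle} says that for every $x$, if a nonempty set $Y\in\OD_x$ is the union of countably many $x$-closed subsets, then one of them has a nonempty $\OD_x$ subset.
\end{definition}

\noindent In other words, no nonempty $\OD_x$ set is $x$-meager. On a set of reals, the $x$-topology is finer than the usual one.

\section{The independence axiom}
\label{indsection}

\begin{definition}
The \emph{independence axiom} postulates a relation $y\perp_x z$ between sets of ordinals, definable without parameters, such that:
\begin{enumerate}
\item (nontriviality) $x\perp_x x$;
\item (symmetry) if $y\perp_x z$ then $z\perp_x y$;
\item (monotonicity) if $y\perp_x z$ and $y'\in\OD_{xy}$ then $y'\perp_x z$;
\item (transitivity) if $y\perp_x z$ and $w\perp_{xy}z$ then $yw\perp_x z$;
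\item (extension) every nonempty $\OD_x$ set of sets of ordinals has elements $y,z$ with $y\perp_x z$;
\item (product) if $y\perp_x z$ and $\langle y,z\rangle\in A\in\OD_x$, then there are $\OD_x$ sets $B\ni y$ and $C\ni z$ such that $A$ contains all pairs $\langle y',z'\rangle\in B\times C$ with $y'\perp_x z'$.
\end{enumerate}
\end{definition}

\noindent The axiom is assumed in this section.

\begin{proposition}
\label{extension}
If $z$ is a set of ordinals and $B\in\OD_x$ is a nonempty set of sets of ordinals, then $y\perp_x z$ for some $y\in B$.
\end{proposition}

\begin{proof}
Otherwise, for a suitable $\theta$, the counterexamples $z\subseteq\theta$ form a nonempty $\OD_x$ set $C$. Extension gives pairs $y_0z_0\perp_x y_1z_1$ in $B\times C$. By monotonicity and symmetry $y_0\perp_x z_1$, contrary to $z_1\in C$.
\end{proof}

\begin{theorem}
\label{category}
The category principle holds.
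\end{theorem}

\begin{proof}
Let $Y=\bigcup_nC_n$ be a nonempty $\OD_x$ set, with each $C_n$ $x$-closed. Choose $z$ with $\langle C_n\colon n\in\omega\rangle\in\OD_z$, and an ordinal definable function $F$ on some $\power(\theta)$ whose range meets $Y$. By Proposition~\ref{extension} there is $y\in F^{-1}Y$ with $y\perp_x z$. Fix $n$ with $F(y)\in C_n$, and write $C_n=H(z)$ for an ordinal definable function $H$. Apply the product property to $\{\langle y',z'\rangle\colon F(y')\in H(z')\}$. It gives a nonempty $\OD_x$ set $B\subseteq F^{-1}Y$ such that $F(y')\in C_n$ whenever $y'\in B$ and $y'\perp_x z$.

I claim that the $\OD_x$ set $F[B]$ is contained in $C_n$. If not, then it meets an $\OD_x$ set $D$ disjoint from $C_n$, because $C_n$ is $x$-closed. Proposition~\ref{extension} gives $y'\in B\cap F^{-1}D$ with $y'\perp_x z$, and then $F(y')\in C_n\cap D$, a contradiction.
\end{proof}

\noindent The relation $\perp$ is not needed again until Theorem~\ref{silver}.

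\section{The inaccessibility axiom}
\label{inasection}

\begin{definition}
The \emph{inaccessibility axiom} says that no injection from $\omega_1$ to the reals exists.
\end{definition}

\noindent This section assumes the inaccessibility axiom and the category principle. The former is used in the following form.
\begin{equation}
\label{thin}
\text{A well-orderable family of subsets of a countable set is countable.}\tag{$*$}
\end{equation}
In particular, a space with a countable basis has only countably many open or closed subsets in $\OD_x$.

An \emph{$x$-ultrafilter} is a nonprincipal ultrafilter on the Boolean algebra $\power(\omega)\cap\OD_x$ which itself belongs to $\OD_x$. It is countable by \eqref{thin}. If $I\in\OD_x$ is a proper ideal on $\omega$ containing the finite sets, then recursion along the well-ordering of $\OD_x$ produces an $x$-ultrafilter disjoint from $I$. A \emph{MAD family} is an infinite, maximal family of infinite subsets of $\omega$ with pairwise finite intersections.

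\begin{theorem}
\label{mad}
No MAD family exists.
\end{theorem}

\begin{proof}
Suppose that $A\in\OD_x$ is one. Together with the finite sets it generates a proper ideal $I$. Let $U$ be an $x$-ultrafilter disjoint from $I$, and let $Y\in\OD_x$ consist of the members of $A$ whose intersection with every set in $U$ is infinite. Since $U$ is countable, some infinite $b\subseteq\omega$ is almost contained in all its members. By maximality, $b\cap c$ is infinite for some $c\in A$, and so $c\in Y$.

Now $Y$ is the union of the closed sets $\{c\}$ and $\{d\in Y\colon c\cap d\subseteq n\}$ for $n\in\omega$. One of them has a nonempty $\OD_x$ subset $D$. The set $u=\bigcup D$ is in $\OD_x$ and includes a member of $Y$, so $\omega\setminus u\notin U$ and $u\in U$. But either $u=c\in I$ or $u\cap c$ is finite, and both are impossible.
\end{proof}

\begin{theorem}
\label{borel}
If $X$ is a Polish space and $1\leq\alpha<\omega_1$, then there is no injective $\omega_1$-sequence of $\mathbf{\Pi}^0_\alpha$ subsets of $X$.
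\end{theorem}

\begin{proof}
Suppose that $\langle B_\xi\colon\xi<\omega_1\rangle$ is such a sequence. Take a Borel set $S\subseteq\cantor\times X$ among whose vertical sections $S_y$ all $\mathbf{\Pi}^0_\alpha$ sets occur \cite[22.3]{kechris}. Choose $x$ so that $S$ and the sequence are in $\OD_x$. Let $D$ and $E$ range over the well-orderable family of nonempty $\OD_x$ subsets of $\cantor$. For a Borel set $T\subseteq\cantor\times X$ put
\[
T^D=\{z\in X\colon \{y\in D\colon\langle y,z\rangle\in T\}\text{ is not $x$-meager}\}.
\]
I claim that for each $T$ there are only countably many sets $T^D$.

If $T=N\times O$ is an open rectangle, then $T^D$ is $O$ or $\emptyset$. For unions and complements,
\[
\Bigl(\bigcup_nT_n\Bigr)^D=\bigcup_nT_n^D,\qquad
\bigl((\cantor\times X)\setminus T\bigr)^D=\bigcup_{E\subseteq D}(X\setminus T^E).
\]
The second identity holds because horizontal sections of $T$ are Borel, and so have the Baire property in the $x$-topology. By the category principle, a set with this property is nonmeager in $D$ exactly when it is comeager in some $E\subseteq D$. If the claim holds for all $T_n$, or for $T$, then the corresponding right side is the union of a subfamily of a countable family which does not depend on $D$. The subfamilies that occur are indexed by $D$, so by \eqref{thin} there are only countably many. The claim follows by induction on Borel sets.

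Finally, for $D=\{y\colon S_y=B_\xi\}$ the category principle gives $S^D=B_\xi$. Thus there are only countably many sets $B_\xi$.
\end{proof}

\section{The Baire axiom}
\label{bairesection}

\begin{definition}
The \emph{Baire axiom} says that all subsets of $\baire$ have the Baire property.
\end{definition}

\noindent This section assumes the Baire and inaccessibility axioms and the category principle.

\begin{definition}
An \emph{$x$-space} is a nonempty $G_\delta$ set $X\subseteq\cantor$ with a new topology, finer than the usual one and without isolated points, which has a basis $\mathcal{B}\in\OD_x$ consisting of $\OD_x$ sets relatively closed in the usual topology. A point of $X$ is \emph{generic} if it belongs to all $\OD_x$ sets that are dense and open in the new topology.
\end{definition}

\begin{proposition}
\label{generic}
If $X$ is an $x$-space and $A\subseteq X$ is in $\OD_x$, then some open set $O\in\OD_x$ has the same generic points as $A$.
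\end{proposition}

\begin{proof}
The basis $\mathcal{B}$ is countable by \eqref{thin}. The map $z\mapsto\langle z,\{B\in\mathcal{B}\colon z\in B\}\rangle$ is a homeomorphism of $X$ onto a $G_\delta$ subset of $\cantor\times 2^{\mathcal{B}}$. So $X$ is zero-dimensional, Polish, and perfect. By the Alexandrov--Urysohn theorem \cite[7.7]{kechris}, deleting a countable dense set from such a space leaves a copy of $\baire$. Hence $A$ has the Baire property in $X$. Let $O$ be the union of the basic sets in which $A$ is comeager. Then $O\in\OD_x$ and $A\mathbin{\triangle}O$ is meager.

Fix $z\in A\mathbin{\triangle}O$; I must show that $z$ is not generic. Let $Y$ be the nonempty $\OD_x$ set of all $\omega$-sequences of closed nowhere dense subsets of $X$ which cover $A\mathbin{\triangle}O$. It is the union of the sets $Y_n=\{y\in Y\colon z\in y(n)\}$. Each $Y_n$ is $x$-closed, since its complement is the union of the $\OD_x$ sets $\{y\in Y\colon B\cap y(n)=\emptyset\}$ over all $B\in\mathcal{B}$ containing $z$. So some $Y_n$ has a nonempty $\OD_x$ subset $D$. Then $\bigcap_{y\in D}y(n)$ is a closed nowhere dense $\OD_x$ set containing $z$.
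\end{proof}

\noindent It remains to find one space whose generic points have full measure, and another whose generic points include all infinite subsets of an infinite set.

\begin{theorem}
\label{measure}
Every set $A\subseteq\cantor$ is measurable for the coin-tossing measure $\mu$.
\end{theorem}

\begin{proof}
Let $A\in\OD_x$, and let $\mathcal{C}$ be the countable family of closed $\OD_x$ subsets of $\cantor$. Remove the null members of $\mathcal{C}$ from $\cantor$ to obtain a conull $G_\delta$ set $X$. The sets $p\cap X$ for $p\in\mathcal{C}$ make $X$ an $x$-space, in which every nonempty open set is Borel and has positive measure. By Proposition~\ref{generic} and \eqref{thin}, it suffices to show that each dense open set $O\in\OD_x$ of this space is conull.

The family $\mathcal{D}=\{p\in\mathcal{C}\colon p\cap X\subseteq O\}$ is closed under finite unions. Let $m=\sup\{\mu(p)\colon p\in\mathcal{D}\}$, so that $\mu(O)=m$. Suppose that $m<1$, and fix a positive rational $\varepsilon<1-m$. Let $p_n$ be the first member of $\mathcal{D}$ with $\mu(p_n)>m-2^{-n}$. Let $c_n\supseteq p_n$ be the first clopen subset of $\cantor$ with $\mu(c_n\setminus p_n)<\varepsilon2^{-n-1}$. Then $q=\cantor\setminus\bigcup_nc_n$ belongs to $\mathcal{C}$, and $\mu(q)\geq1-m-\varepsilon>0$. Since $O$ is dense and open, $q$ includes some $p\in\mathcal{D}$ of positive measure. Now $\mu(p\cup p_n)=\mu(p)+\mu(p_n)>m$ for large $n$, contradicting the definition of $m$.
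\end{proof}

\begin{theorem}
\label{ramsey}
If $A\subseteq[\omega]^{\aleph_0}$, then some infinite $b\subseteq\omega$ satisfies $[b]^{\aleph_0}\subseteq A$ or $[b]^{\aleph_0}\cap A=\emptyset$.
\end{theorem}

\begin{proof}
Let $A\in\OD_x$, let $U$ be an $x$-ultrafilter, and let $\Phi$ be the set of $\OD_x$ functions from $[\omega]^{<\aleph_0}$ to $U$. It is countable by \eqref{thin}. Write $\sqsubseteq$ for the initial segment relation. For finite $s\subseteq\omega$ and $F\in\Phi$ put
\[
[s,F]=\{c\in[\omega]^{\aleph_0}\colon s\sqsubseteq c\text{ and }n\in F(c\cap n)\text{ for all }n\in c\setminus s\}.
\]
These sets are infinite and relatively closed. If $c\in[s,F]$ and $s\sqsubseteq t\sqsubseteq c$ with $t$ finite, then $c\in[t,F]\subseteq[s,F]$. As $\Phi$ is closed under pointwise intersections, the sets form a basis making $[\omega]^{\aleph_0}$ an $x$-space.

\begin{claim}
For each open set $O\in\OD_x$ there is $F\in\Phi$ such that every $[s,F]$ is contained in $O$ or disjoint from $O$.
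\end{claim}

\begin{proof}
Call $s$ \emph{good} if $[s,F]\subseteq O$ for some $F\in\Phi$, and let $F_s$ be the first such function; otherwise call $s$ \emph{bad}. For finite $t$, divide the numbers $n$ above $t$ into two sets according to whether $t\cup\{n\}$ is good, and let $u_t$ be the one that belongs to $U$. Define $F\in\Phi$ by
\[
F(t)=u_t\cap\bigcap\{F_s(t)\colon s\sqsubseteq t\text{ and $s$ is good}\}.
\]
If $s$ is good, then $[s,F]\subseteq[s,F_s]\subseteq O$. If $t$ is bad, then $t\cup\{n\}$ is bad for all $n\in u_t$, since otherwise $[t,F]\subseteq\bigcup_{n\in u_t}[t\cup\{n\},F]\subseteq O$. So if $s$ is bad and $c\in[s,F]$, then all finite initial segments of $c$ extending $s$ are bad. On the other hand, every point of $O$ has arbitrarily long good initial segments. Hence $[s,F]\cap O=\emptyset$.
\end{proof}

\noindent Take $O$ from Proposition~\ref{generic}, and enumerate $\Phi=\{F_j\colon j\in\omega\}$ so that $F_0$ witnesses the claim for $O$. Choose $n_0<n_1<\dots$ so that $n_i\in F_j(t)$ for all $j\leq i$ and all $t\subseteq\{n_0,\dots,n_{i-1}\}$. Let $b=\{n_i\colon i\in\omega\}$. Every infinite $c\subseteq b$ then belongs to $[c\cap n_j,F_j]$ for all $j$. If $F_j$ witnesses the claim for a dense open set, then this set includes all the sets $[s,F_j]$; thus $c$ is generic. So $A$ agrees with $O$ on $[b]^{\aleph_0}$. Finally, $[b]^{\aleph_0}\subseteq[\emptyset,F_0]$, which is contained in $O$ or disjoint from it.
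\end{proof}

\section{The Gandy--Harrington axiom}
\label{ghsection}

\begin{definition}
In the \emph{game on} a nonempty set $A\in\OD_x$, Players I and II take turns choosing a decreasing sequence of nonempty $\OD_x$ sets, the opening move of I being $A$. Player II wins if the sets have a common element. The \emph{Gandy--Harrington axiom} says that for all $x$ and $A$, Player II has a winning strategy.
\end{definition}

\noindent This axiom also implies the category principle: if $Y=\bigcup_nC_n$ were a counterexample, Player I would win the game on $Y$ by avoiding the sets $C_n$ one at a time. The present section assumes the Gandy--Harrington axiom but not the inaccessibility or Baire axioms. For a function $f$ on $2^{n+1}$ and $i\in2$, define $f_i$ on $2^n$ by $f_i(t)=f(t\cat i)$.

\begin{proposition}
\label{fusion}
Let $\emptyset\neq A\subseteq\baire$ and $R\subseteq\baire\times\baire$ be $\OD_x$ sets. For each $n$, let $H_n$ be an irreflexive relation on $2^n$, and let $K_n$ be the set of maps $f\colon2^n\to A$ such that $s\mathrel{H_n}t$ implies $f(s)\mathrel Rf(t)$. Suppose that for every $n$ and every nonempty $\OD_x$ set $S\subseteq K_n$, some $f\in K_{n+1}$ has $f_0,f_1\in S$. Then there is a continuous $h\colon\cantor\to\baire$ such that $h(v)\mathrel Rh(w)$ whenever $\langle v{\restriction}n,w{\restriction}n\rangle\in H_n$ for all large $n$.
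\end{proposition}

\begin{proof}
For $S\subseteq K_n$ and $e=\langle s,t\rangle\in H_n$, write $S(e)=\{\langle f(s),f(t)\rangle\colon f\in S\}\subseteq R$. Using DC, construct nonempty $\OD_x$ sets $S_n\subseteq K_n$, starting with $S_0=K_0$. Along the way, attach to each $e\in H_n$ a winning strategy for II in the game on a subset of $R$, and a finite play by this strategy whose last move is made by II and includes $S_n(e)$.

Given $S_n$, start with the nonempty $\OD_x$ set $S=\{f\in K_{n+1}\colon f_0,f_1\in S_n\}$. Shrink it so that for each $t\in2^{n+1}$, the string $f(t){\restriction}(n+1)$ is the same for all $f\in S$. Then treat the pairs $e=\langle s,t\rangle\in H_{n+1}$ one at a time. If $e'=\langle s{\restriction}n,t{\restriction}n\rangle$ is in $H_n$, give $e$ the strategy and play of $e'$, and let I move $S(e)$; this is legal because $S(e)\subseteq S_n(e')$. Otherwise, choose a winning strategy in the game on $S(e)$ and begin a new play. In either case, append the reply of II, and shrink $S$ to the set of those $f$ for which $\langle f(s),f(t)\rangle$ lies in the reply. The set left at the end is $S_{n+1}$.

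Define $h(v){\restriction}n=f(v{\restriction}n){\restriction}n$ for any $f\in S_n$. These strings cohere, and $h$ is continuous. If $\langle v{\restriction}n,w{\restriction}n\rangle\in H_n$ for all $n\geq k$, then the plays attached to these pairs combine into one infinite play by one winning strategy. Its moves have a common element, which lies in $R$. The moves made at level $n$ consist of pairs extending $\langle h(v){\restriction}n,h(w){\restriction}n\rangle$, so this element is $\langle h(v),h(w)\rangle$.
\end{proof}

\begin{theorem}
\label{silver}
Assume also the independence axiom. An equivalence relation $E$ on $\cantor$ has either a well-orderable set of classes or a perfect set of pairwise inequivalent points.
\end{theorem}

\begin{proof}
Let $E\in\OD_x$. Obtain $A$ by removing from $\cantor$ every $\OD_x$ set contained in a single class. If $A$ is empty, then every class is the saturation of an $\OD_x$ set, so the classes are in $\OD_x$ and can be well-ordered. Assume that $A\neq\emptyset$.

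Points $y,z\in A$ with $y\perp_x z$ are inequivalent. Otherwise, the product property gives $\OD_x$ sets of reals $B\ni y$ and $C\ni z$ such that all independent pairs in $B\times C$ belong to $E$. For any $y'\in B$, Proposition~\ref{extension} gives $z'\in C$ with $z'\perp_x yy'$, and then $y'\mathrel Ez'\mathrel Ey$. So $B$ is contained in a single class, contrary to $y\in A$.

Apply Proposition~\ref{fusion} with $R=(\cantor\times\cantor)\setminus E$ and with $H_n$ the inequality relation. To check its hypothesis for $S\subseteq K_n$, use extension to find $f_0\perp_x f_1$ in $S$. By monotonicity and symmetry, $f_0(s)\perp_x f_1(t)$ for all $s,t\in2^n$, so $f_0$ and $f_1$ combine into a member of $K_{n+1}$. The resulting $h$ sends distinct points to inequivalent points, and its range is the required perfect set.
\end{proof}

\noindent Fix strings $u_n\in2^n$ such that every finite binary string extends to some $u_n$. The graph $G_0$ of \cite{kst} joins $u_n\cat0\cat w$ with $u_n\cat1\cat w$ for all $n\in\omega$ and $w\in\cantor$.

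\begin{theorem}
\label{gzero}
For every graph $G$ on $\baire$, either a well-orderable family of $G$-anticliques covers $\baire$, or $G_0$ has a continuous homomorphism to $G$.
\end{theorem}

\begin{proof}
Let $G\in\OD_x$, and obtain $A$ by removing from $\baire$ all $\OD_x$ anticliques. If $A$ is empty, the first alternative holds. Otherwise apply Proposition~\ref{fusion} with $R=G$, $H_0=\emptyset$, and
\[
H_{n+1}=\{\langle s\cat i,t\cat i\rangle\colon\langle s,t\rangle\in H_n,\ i\in2\}\cup\{\langle u_n\cat0,u_n\cat1\rangle\}.
\]
If $S\subseteq K_n$ is a nonempty $\OD_x$ set, then $\{f(u_n)\colon f\in S\}$ is a nonempty $\OD_x$ subset of $A$, and so it is not an anticlique. Any $f_0,f_1\in S$ with $f_0(u_n)\mathrel Gf_1(u_n)$ combine into a member of $K_{n+1}$. The resulting $h$ is the required homomorphism.
\end{proof}

\section{A model for the axioms}
\label{modelsection}

Let $\kappa$ be inaccessible in a model $V$ of ZFC, and let $W$ be the model $V(\mathbb{R})$ of a $\mathrm{Coll}(\omega,{<}\kappa)$-generic extension of $V$. As in \cite{z1}, the ground model is chosen so that $V\subseteq\HOD^W$. This holds for $V=L$, and it is the purpose of the coding assumption made there. Call a poset \emph{small} if it has size less than $\kappa$; its conditions will be taken to be ordinals. I use the following textbook properties of the L\'evy collapse \cite{solovay}, \cite[Lemma 15.43 and Chapter 26]{jech}.

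\begin{fact}
\label{levy}
Let $x,y\in W$ be sets of ordinals.
\begin{enumerate}
\item $W$ satisfies ZF+DC. Each of its elements is ordinal definable in $W$ from a real and a set of ordinals in $V$.
\item $V[x,y]$ is a generic extension of $V[x]$ by a small poset. For $\lambda<\kappa$, the set $\power(\lambda)\cap V[x]$ is countable in $W$.
\item For every formula $\phi$ there is a formula $\hat\phi$, not depending on $x$, such that for all $\bar a\in V[x]$, $W\models\phi(\bar a)$ if and only if $V[x]\models\hat\phi(\bar a,\kappa)$.
\end{enumerate}
\end{fact}

\noindent From now on, work in $W$. By (3), every $\OD_x$ set of ordinals is in $V[x]$; together with $V\subseteq\HOD$ this gives $\HOD_x=V[x]$. Unless another model is named, generic filters are generic over $V[x]$.

\begin{proposition}
\label{truth}
Let $P\in V[x]$ be small. If an $\OD_x$ set $C$ contains a generic filter $g\subseteq P$, then for some $p\in g$ it contains all generic filters $h\ni p$.
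\end{proposition}

\begin{proof}
By Fact~\ref{levy}(3), $h\in C$ is equivalent to the truth in $V[x][h]$ of a fixed statement about $h$, $x$, and ordinals. Let $p\in g$ force this statement.
\end{proof}

\begin{theorem}
All five axioms hold in $W$.
\end{theorem}

\begin{proof}
\emph{Definability} is Fact~\ref{levy}(1). \emph{Inaccessibility} holds because an $\omega_1$-sequence of reals belongs to some $\HOD_x=V[x]$, which has countably many reals. For the \emph{Baire axiom}, the Cohen reals over $V[x]$ form a comeager set, in which every $\OD_x$ set is relatively open by Proposition~\ref{truth}.

For the \emph{Gandy--Harrington axiom}, let $A\in\OD_x$ be nonempty. Write one of its elements as $F(y)$, where $F$ is an ordinal definable function on some $\power(\theta)$. Write $y=\tau^g$, where $g$ is generic for a small poset $P\in V[x]$ and $\tau\in V[x]$ is a name for a subset of $\theta$. For $p\in P$ let $[p]$ be the nonempty $\OD_x$ set $\{F(\tau^h)\colon h\ni p\text{ is generic}\}$. By Proposition~\ref{truth}, an $\OD_x$ set which meets $[p]$ includes $[q]$ for some $q\leq p$. List the dense subsets of $P$ in $V[x]$ as $\langle D_n\colon n\in\omega\rangle$, and take $p_{-1}\in g$. Player II answers the $n$-th move of I with $[p_n]$, where $p_n\leq p_{n-1}$ is the first member of $D_n$ such that $[p_n]$ is contained in that move. The conditions $p_n$ generate a generic filter $h$, and $F(\tau^h)$ belongs to all the moves.

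For the \emph{independence axiom}, let $y\perp_x z$ mean that for any disjoint sets of ordinals $a\in\OD_{xy}$ and $b\in\OD_{xz}$, some $\OD_x$ set of ordinals includes $a$ and is disjoint from $b$. This is the criterion for mutual genericity used in \cite{z1}. Nontriviality, symmetry, and monotonicity are immediate. For transitivity, suppose that $y\perp_x z$ and $w\perp_{xy}z$, and let $a\in\OD_{xyw}$ and $b\in\OD_{xz}$ be disjoint. Separate $a$ from $b$ by an $\OD_{xy}$ set, and then separate that set from $b$ by an $\OD_x$ set.

\begin{claim}
A generic filter $g$ on a small poset $P\in V[x]$ satisfies $g\perp_x z$ if and only if it is generic over $V[x,z]$.
\end{claim}

\begin{proof}
If $g\perp_x z$, then a dense set in $V[x,z]$ missing $g$ would be contained in a dense set in $V[x]$ missing $g$, which is impossible. Conversely, let $g$ be generic over $V[x,z]$, and let $\sigma^g$ and $b\in V[x,z]$ be disjoint sets of ordinals, with $\sigma\in V[x]$. Some $p\in g$ forces their disjointness over $V[x,z]$. The set $\{\alpha\colon\exists q\leq p\ q\Vdash\check\alpha\in\sigma\}$ belongs to $V[x]$ and separates them.
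\end{proof}

\noindent For extension, let $y=\tau^g$ belong to $A\in\OD_x$, with $g$ generic for a small poset. By Proposition~\ref{truth} there is $p$ such that $\tau^h\in A$ for all generic $h\ni p$. Choose such an $h$ generic over $V[x,y]$. By the claim and monotonicity, $\tau^h\perp_x y$.

For the product property, let $y_0\perp_x y_1$ and $\langle y_0,y_1\rangle\in A\in\OD_x$. Write $V[x,y_i]=V[x][g_i]$ with $g_i$ generic for a small poset $P_i$, and $y_i=\tau_i^{g_i}$ with $\tau_i\in V[x]$ a name for a set of ordinals. Then $g_0\perp_x g_1$, so $g_0\times g_1$ is generic for $P_0\times P_1$ by the claim. Proposition~\ref{truth} gives $p_i\in g_i$ such that $\langle\tau_0^{h_0},\tau_1^{h_1}\rangle\in A$ for all generic $h_0\times h_1$ containing $\langle p_0,p_1\rangle$. Put
\[
B_i=\{\tau_i^h\colon h\subseteq P_i\text{ is generic, }p_i\in h,\text{ and }h\in V[x,\tau_i^h]\}.
\]
This is an $\OD_x$ set containing $y_i$. Suppose that $y_i'\in B_i$ is witnessed by $h_i$ and that $y_0'\perp_x y_1'$. By monotonicity and symmetry $h_0\perp_x h_1$, so $h_0\times h_1$ is generic by the claim. Hence $\langle y_0',y_1'\rangle\in A$.
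\end{proof}

\noindent This completes the proof of Theorem~\ref{main}.

\begin{thebibliography}{99}

\bibitem{hlz}
Jialiang He, Jintao Luo, and Shuguo Zhang.
\newblock Ramsey property and pathological sets: almost disjointness, independence and other maximal objects.
\newblock arXiv:2604.26570, 2026.

\bibitem{ht}
Haim Horowitz and Stevo Todorcevic.
\newblock Compact sets of Baire class one functions and maximal almost disjoint families.
\newblock arXiv:1905.05898, 2019.

\bibitem{jech}
Thomas Jech.
\newblock {\em Set Theory}.
\newblock Third millennium edition, Springer, 2002.

\bibitem{kanovei1}
Vladimir Kanovei.
\newblock On a dichotomy related to colourings of definable graphs in generic models.
\newblock arXiv:math/9606205, 1996.

\bibitem{kanovei2}
Vladimir Kanovei.
\newblock An Ulm-type classification theorem for equivalence relations in Solovay model.
\newblock {\em Journal of Symbolic Logic}, 62:1333--1351, 1997.

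\bibitem{kechris}
Alexander~S. Kechris.
\newblock {\em Classical Descriptive Set Theory}.
\newblock Springer, 1995.

\bibitem{kst}
Alexander~S. Kechris, S{\l}awomir Solecki, and Stevo Todorcevic.
\newblock Borel chromatic numbers.
\newblock {\em Advances in Mathematics}, 141:1--44, 1999.

\bibitem{kz}
Jacob Kowalczyk and Jind\v{r}ich Zapletal.
\newblock More on the Boolean prime ideal theorem.
\newblock arXiv:2607.16747, 2026.

\bibitem{louveau1}
Alain Louveau.
\newblock Une m\'ethode topologique pour l'\'etude de la propri\'et\'e de Ramsey.
\newblock {\em Israel Journal of Mathematics}, 23:97--116, 1976.

\bibitem{louveau2}
Alain Louveau.
\newblock A separation theorem for $\Sigma^1_1$ sets.
\newblock {\em Transactions of the American Mathematical Society}, 260:363--378, 1980.

\bibitem{mathias}
Adrian R.~D. Mathias.
\newblock Happy families.
\newblock {\em Annals of Mathematical Logic}, 12:59--111, 1977.

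\bibitem{miller}
Benjamin~D. Miller.
\newblock The graph-theoretic approach to descriptive set theory.
\newblock {\em Bulletin of Symbolic Logic}, 18:554--575, 2012.

\bibitem{solovay}
Robert~M. Solovay.
\newblock A model of set-theory in which every set of reals is Lebesgue measurable.
\newblock {\em Annals of Mathematics}, 92:1--56, 1970.

\bibitem{stern}
Jacques Stern.
\newblock On Lusin's restricted continuum problem.
\newblock {\em Annals of Mathematics}, 120:7--37, 1984.

\bibitem{tornquist}
Asger T\"ornquist.
\newblock Definability and almost disjoint families.
\newblock {\em Advances in Mathematics}, 330:61--73, 2018.

\bibitem{vaught}
Robert Vaught.
\newblock Invariant sets in topology and logic.
\newblock {\em Fundamenta Mathematicae}, 82:269--294, 1974.

\bibitem{z1}
Jind\v{r}ich Zapletal.
\newblock Independence relations in the Solovay model I.
\newblock arXiv:2508.06449, 2025.

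\bibitem{z2}
Jind\v{r}ich Zapletal.
\newblock Independence relations in the Solovay model II.
\newblock arXiv:2606.27011, 2026.

\end{thebibliography}

\end{document}
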